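# Voisin's coisotropic subvarieties on irreducible holomorphic symplectic varieties with an isotropic class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Voisin's conjecture on coisotropic subvarieties with constant cycle leaves, in every codimension, for projective irreducible holomorphic symplectic (IHS) varieties of any known deformation type that carry an isotropic divisor class. For these types the conjecture therefore holds in Picard rank at least 5, and on a dense union of Noether–Lefschetz divisors in every polarized moduli space. For an arbitrary deformation type, the same proof gives codimension $k$ whenever the Fujiki constant of $c_{2k}$ is non-zero, and all codimensions in dimension at most 6. The main step concerns an arbitrary fibre of a Lagrangian fibration, multiple or not. If the differential drops rank by $k$ at one of its points, then the whole fibre is covered by $k$-dimensional constant cycle subvarieties.

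## 1. Introduction

Let $X$ be a projective IHS variety of dimension $2n$. Let $S_k(X)$ be the set of points whose orbit under rational equivalence has dimension at least $k$. Voisin showed that the components of $S_k(X)$ have dimension at most $2n-k$, and conjectured that this bound is attained for every $1\le k\le n$ [Vo1, Conjecture 0.4]. This is the geometric input for her proposed splitting of the Bloch–Beilinson filtration on $CH_0(X)$.

Mongardi and Pacienza [MP] proved that Noether–Lefschetz loci are dense in the polarized moduli spaces, and proposed to attack the conjecture on these loci. We prove Voisin's conjecture on one such locus, by a method that uses no explicit model of $X$. The Fujiki constants $C(c_{2k})$ are recalled in Section 2.

**Theorem 1.1.** *Let $X$ be a projective IHS variety of dimension $2n$ whose Néron–Severi group contains a non-zero isotropic class.*

1. *If $X$ is of $K3^{[n]}$, generalized Kummer, OG6 or OG10 type, or if $\dim X\le 6$, then $S_k(X)$ has a component of dimension $2n-k$ for every $1\le k\le n$.*
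2. *For an arbitrary deformation type, the same holds for every $k\le n$ such that $k\in\{1,2,n\}$ or $C(c_{2k})\neq0$.*

**Corollary 1.2.** *Fix a deformation type as in Theorem 1.1(1), with $b_2\ge5$. Voisin's conjecture holds for every projective member of Picard rank at least 5. In each moduli space of marked polarized varieties of this type, it holds along a countable union of Noether–Lefschetz divisors that is dense in the euclidean topology.*

Earlier proofs covering all codimensions rely on a concrete description of $X$. They treat:

- Hilbert schemes of K3 surfaces, Fano varieties of lines and LLSvS eightfolds [Vo1];
- the generalized Kummer varieties $K_n(A)$ [Li2];
- moduli spaces of stable objects on K3 surfaces [SYZ] and on twisted K3 surfaces [CLZZ].

The result of [CLZZ] already contains the $K3^{[n]}$ case of Theorem 1.1. For moduli spaces of sheaves on abelian surfaces, the conjecture is derived in [MPP, Theorem 1.3] from a conjecture on second Chern classes. For $k=1$ see [CMP]. The case $k=n$ for Lagrangian fibrations is due to Lin [Li1].

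The issue is thus to reach the intermediate codimensions, and we find them among the singular fibres. For a Lagrangian fibration $\pi:X\to\mathbb P^n$ and a point $b\in\mathbb P^n$, set
$$\delta(b):=\max_{x\in X_b}\,(n-\operatorname{rk}d\pi_x).$$

**Theorem 1.3.** *Every point of $X_b$ lies on a constant cycle subvariety of $X$ that is contained in $X_b$ and has dimension at least $\delta(b)$.*

**Theorem 1.4.** *If $C(c_{2k})\ne0$, there is a closed subvariety $\Sigma\subset\mathbb P^n$ of codimension $k$ on which $\delta\ge k$.*

Theorem 1.4 is proved in Section 3 by a topological argument. The link between Chern classes and the rank strata of $d\pi$ was studied by Voisin [Vo2].

Theorem 1.3 is proved in Section 4. On a reduced component of $X_b$ it follows from the Hamiltonian flows (Remark 3.2). However, there are fibres with no reduced component [He], and on these the flows may have small orbits. We use rational equivalence itself to put a transversal affine structure on a model of the fibre. The holonomy of this structure then bounds the rank of $d\pi$ from below.

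We do not settle the conjecture in Picard rank one; see Remark 5.3.

## 2. Preliminaries

We work over $\mathbb C$. Throughout, $X$ is a projective IHS variety of dimension $2n$, with symplectic form $\sigma$ and Beauville–Bogomolov form $q$. The Fujiki constant $C(c_{2k})$ is the deformation invariant defined by
$$\int_X c_{2k}(X)\,\alpha^{2n-2k}=C(c_{2k})\,q(\alpha)^{n-k},\qquad \alpha\in H^2(X,\mathbb R).\tag{2.1}$$
Chow groups have rational coefficients. By Roitman's theorem, this does not change the orbits in $X$.

A subvariety of $X$ is *constant cycle* if all its points have the same class in $CH_0(X)$. A *Voisin coisotropic subvariety of codimension $k$* is an irreducible closed subvariety of codimension $k$ covered by $k$-dimensional constant cycle subvarieties. By [Vo1, Theorems 0.7 and 1.3], these are exactly the components of $S_k(X)$ of dimension $2n-k$.

Let $T$ be a smooth variety. We call a map $\psi:T\to CH_0(X)$ *algebraic* if it is induced by a class in $CH^{2n}(T\times X)$. We use two standard facts (see [Vo3, Chapter 10]).

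- **(A1)** For algebraic maps $\psi$ on $T$ and $\psi'$ on $T'$, the locus $\{\psi(t)=\psi'(t')\}$ is a countable union of closed subvarieties of $T\times T'$. In particular, identities between algebraic maps extend from dense open sets, and an algebraic map on a dense open set has a unique algebraic extension.
- **(A2)** An algebraic map on a rational variety is constant.

**Lemma 2.1.** *Suppose that $T$ is irreducible and $\psi(T)\subset\psi'(T')$. Then a general point of $T$ lies on an irreducible subvariety of dimension at least $\dim T-\dim T'$ on which $\psi$ is constant. If $T$ is a closed subvariety of $X$, possibly singular, and $\psi(x)=[x]$, this holds at every point.*

*Proof.* Some component of the locus in (A1) dominates $T$. Cut it down until it is generically finite over $T$, and take the images in $T$ of its fibres over $T'$. For the last assertion, take limits of these subvarieties. ∎

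**Lemma 2.2.** *Let $\psi$ be algebraic on a smooth irreducible variety $T$. There is a possibly singular algebraic foliation $\mathcal F$ on $T$ with the following properties.*

1. *The map $\psi$ is constant on the leaves of $\mathcal F$.*
2. *For very general $t$, every irreducible analytic germ at $t$ on which $\psi$ is constant lies in the leaf through $t$.*

*Consequently, every local biholomorphism preserving $\psi$ preserves $\mathcal F$. If $\mathcal F=0$, the fibre of $\psi$ through a very general point is countable.*

*Proof.* Let $R_i$ be the maximal irreducible closed subsets of $T\times T$ contained in $\{\psi(t)=\psi(t')\}$. Choose one of them, $R_0$, containing the diagonal.

A very general point $(t_0,t)$ of $R_0$ lies on no other $R_i$, and the fibre $R_0(t_0)$ is smooth at $t$. By Baire's theorem, every irreducible germ at $t$ on which $\psi$ is constant lies in $R_0(t_0)$. Hence the tangent space $T_tR_0(t_0)$ depends only on $t$, and defines a rational distribution $\mathcal F$ on $T$. The general fibres $R_0(t_0)$ are integral varieties of $\mathcal F$, so $\mathcal F$ is a foliation satisfying (2). Property (1) holds for very general leaves, and then for all leaves by (A1).

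Suppose $\mathcal F=0$. Every $R_i$ dominating the first factor has dimension $\dim T$, since otherwise the fibres of its second projection would contradict (2). This gives the last assertion. ∎

**Lemma 2.3.** *Let $\beta:X\dashrightarrow X'$ be a birational map of projective IHS varieties. If $X$ has a Voisin coisotropic subvariety $Z$ of codimension $k$, then so does $X'$.*

*Proof.* By [Hu, Theorem 4.6], $\beta$ extends to a bimeromorphic map between smooth proper families over a disc, which is an isomorphism over the punctured disc. The central fibre of its graph is a cycle $\Theta$ on $X\times X'$ that induces an isomorphism in cohomology.

The fibres of $|\Theta|\to X$ are fibres of a proper modification of a manifold, so they are rationally chain connected. Therefore $[x']=\beta_*[x]$ for every $(x,x')\in|\Theta|$.

The cycle $\Theta_*Z$ is non-zero in cohomology. Hence the image of $|\Theta|\cap(Z\times X')$ in $X'$ contains an irreducible subvariety $Z'$ of dimension $2n-k$. Let $W$ be the intersection of $Z$ with $k$ general hyperplanes. Every point of $Z$ is rationally equivalent to a point of $W$. So every point of $Z'$ has class $\beta_*[w]$ for some $w\in W$. Since $\dim W=2n-2k$, Lemma 2.1 shows that $Z'$ is as required. ∎

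We shall use the following combination of known results.

**Theorem 2.4.** *If $\operatorname{NS}(X)$ contains a non-zero isotropic class, then $X$ is birational to a projective IHS variety with a Lagrangian fibration onto $\mathbb P^n$.*

Up to sign and reflections in prime exceptional divisors, the class lies in the closed movable cone [Mar, §6]. For the known deformation types the statement is then proved in [Ma2, Corollary 1.1], [MR] and [MO]. In general it follows from [Ma2] together with two recent theorems: nef isotropic line bundles are semiample [EM, OA1], and the base of a Lagrangian fibration is a projective space [OA2]. We need these preprints only for deformation types other than the known ones.

## 3. Chern classes and degenerate fibres

From now on $\pi:X\to B=\mathbb P^n$ is a Lagrangian fibration. It is equidimensional [Ma1], hence flat. We denote by $f$ the pull-back of the hyperplane class and by $h$ an ample class on $X$.

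For $\xi\in T_b^*B$ and $x\in X_b$, define $v_\xi(x)\in T_xX$ by $\iota_{v_\xi}\sigma=\pi^*\xi$. Functions pulled back from $B$ Poisson-commute. So the vectors $v_\xi$ lie in $\ker d\pi$, and their flows define an action of $T_b^*B$ on $X_b$. Put
$$K_x:=\{\xi\in T_b^*B: v_\xi(x)=0\}.$$
This space has dimension $n-\operatorname{rk}d\pi_x$. The next lemma is the usual argument for $\delta$-regularity; compare [dCKS, §6.1].

**Lemma 3.1.** *One of the spaces $K_x$, $x\in X_b$, contains all the others. We denote it by $K_b$, so that $\dim K_b=\delta(b)$.*

*Proof.* The Zariski closure of the flows in $\operatorname{Aut}^0((X_b)_{\rm red})$ is a connected commutative algebraic group. Let $L$ be its maximal connected linear subgroup.

Let $S$ be the identity component of the stabilizer of a point $x$. It acts on each component of $X_b$ through $x$ via a linear group, as one sees on jets at $x$. By Borel's theorem, $S$ has a fixed point on every non-empty intersection of such a component with another one. Since $X_b$ is connected, we can repeat the argument on every component. Thus $S$ is linear, and $S\subset L$.

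The flows of all $\xi\in K_x$ therefore lie in $L$. If $x_0$ is a fixed point of $L$, it follows that $K_x\subset K_{x_0}$ for all $x$. ∎

**Remark 3.2.** If $\pi$ is smooth at $x\in X_b$, the orbit $L\cdot x$ is a rational variety of dimension at least $\delta(b)$. This proves Theorem 1.3 on the reduced components of $X_b$.

*Proof of Theorem 1.4.* By generic smoothness and noetherian induction, we can stratify $B$ by finitely many smooth irreducible subvarieties $\Sigma$ with the following property: each point of $\pi^{-1}(\Sigma)$ lies on a smooth locally closed subvariety that is submersive over $\Sigma$. Then $K_b\subset N^*_{\Sigma,b}$ for $b\in\Sigma$.

The function $\delta$ is upper semicontinuous. So if the theorem fails, $\delta<k$ at the general point of every stratum of codimension $k$.

Let $\Pi\subset B$ be a general linear subspace of dimension $k$. It misses the strata of codimension greater than $k$ and is transverse to the others. Thus $\Pi$ is a finite union of submanifolds $\Pi_j$, each carrying a subbundle $K_j\subset\Omega_B|_{\Pi_j}$ that contains the spaces $K_b$ and whose rank $r_j$ satisfies
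$$r_j<k,\qquad \dim\Pi_j\le k-r_j.$$
Indeed, on strata of codimension less than $k$ we take the conormal bundle. At the finitely many remaining points we take $K_b$.

Consider the $C^\infty$ complex vector bundle $\mathcal E=(\Omega_B\oplus\overline{\Omega}_B)|_\Pi$, and put $N=2n-2k+1$. In a fibre over $\Pi_j$, the $N$-tuples that are linearly dependent modulo $K_j\oplus\overline K_j$ form a subvariety of complex codimension
$$(2n-2r_j)-N+1=2(k-r_j)>\dim\Pi_j.$$
By transversality, $N$ generic smooth sections of $\mathcal E$ are linearly independent modulo $K_b\oplus\overline K_b$ at every $b\in\Pi$.

Let $Y=\pi^{-1}(\Pi)$. A hermitian metric on $X$ gives a complex linear isomorphism $\sharp:\overline\Omega_X\to T_X$. Define
$$\pi^*\mathcal E\longrightarrow T_X|_Y,\qquad(\xi,\bar\eta)\longmapsto v_\xi+\sharp(\overline{\pi^*\eta}).$$
The first term lies in $\ker d\pi$ and the second is orthogonal to it. So the kernel at $x$ is $K_x\oplus\overline K_x$.

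Hence $T_X|_Y$ has $2n-2k+1$ everywhere independent continuous sections, and $c_{2k}(X)|_Y=0$. On the other hand $[Y]=f^{n-k}$, and (2.1) applied to $h+tf$ gives
$$\binom{2n-2k}{n-k}\int_Xc_{2k}(X)\,f^{n-k}h^{n-k}=C(c_{2k})\,\big(2q(f,h)\big)^{n-k}.$$
Since $q(f,h)>0$, we obtain $C(c_{2k})=0$, a contradiction. ∎

## 4. Constant cycle subvarieties in the fibres

In this section we prove Theorem 1.3. Fix $b\in B$ and put
$$M:=\{[x]:x\in X_b\}\subset CH_0(X).$$
We shall parametrize $M$ by an abelian variety $Q$ and show that $\dim Q\le n-\delta(b)$.

### 4.1. A semi-abelian model

Choose a hypersurface $\Delta\subset B$ such that, over $B^\circ=B\setminus\Delta$, the map $\pi$ is smooth and has a finite étale multisection, of degree $d$. Then $X^\circ=\pi^{-1}(B^\circ)$ is a torsor under an abelian scheme $A\to B^\circ$, polarized by $h$. The map $\xi\mapsto v_\xi$ identifies $\Omega_{B^\circ}$ with $\operatorname{Lie}A$.

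Define
$$\mu:X^\circ\to A,\qquad \mu(x)=\sum_{i=1}^d(x-x_i),$$
where the $x_i$ are the points of the multisection in the fibre of $x$. This map is finite étale, and its fibres are the orbits of $A[d]$. Torsion translations act trivially on $CH_0$ of an abelian variety. Hence the rule $\psi(\mu(x))=[x]$ defines an algebraic map
$$\psi:A\to CH_0(X),$$
which is invariant under fibrewise torsion translations. Torsion translations are used in the same spirit in [Li1].

Take a Galois étale cover of $B^\circ$, with group $G$, that trivializes $A[3]$. Let $p:B'\to B$ be a smooth projective $G$-equivariant compactification of this cover, with normal crossing boundary. The local monodromies are unipotent. So the pull-back of $A$ extends uniquely to a semi-abelian scheme $\mathcal G\to B'$ [FC, V.6.7], on which $G$ acts. We use the following standard properties; see [FC] and [SGA7, Exposé IX].

- **(S1)** Over a smooth curve meeting $p^{-1}(B^\circ)$, the scheme $\mathcal G$ is the identity component of the Néron model.
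- **(S2)** The bundle $\operatorname{Lie}\mathcal G$ is the canonical extension of the corresponding Hodge bundle. The Hodge metric and its inverse have at most logarithmic growth, and single-valued sections of the period lattice extend to sections of $\operatorname{Lie}\mathcal G$.
- **(S3)** The lattice $H_1(\mathcal G_e,\mathbb Z)$ embeds in the homology of a nearby abelian fibre. Under the polarization, it is the orthogonal of the lattice of the maximal torus of $\mathcal G_e$. The induced form polarizes the abelian part of $\mathcal G_e$.

Let $P\to B'$ be a smooth projective $G$-equivariant compactification of $\mathcal G$. By (A1), $\psi$ extends to $P$. Likewise $(g,y)\mapsto\psi(g+y)$ extends to an algebraic map
$$\Psi:\mathcal G\times_{B'}P\to CH_0(X),$$
because the source is smooth. Both maps are $G$-invariant. Put $E=p^{-1}(b)$, and let $P_E$ be its preimage in $P$.

**Lemma 4.1.** *Let $e\in E$.*

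1. *The map $\psi|_{\mathcal G_e}$ is invariant under torsion translations, and its image is $M$.*
2. *For every $y\in P_e$, the map $\Psi(\cdot,y)$ is a translate of $\psi|_{\mathcal G_e}$.*

*Proof.* Since $\mathcal G[m]$ is étale over $B'$, every torsion point of $\mathcal G_e$ lies on a local torsion section. The invariance follows from (A1).

Let $(C,0)\to(B',e)$ be a smooth pointed curve meeting $p^{-1}(B^\circ)$, and let $s$ be a section of $\mathcal G$ over $C\setminus0$. By (S1), a multiple $ms$ extends over $0$. Multiplication by $m$ is étale and surjective on $\mathcal G$. So, after a base change, $s$ is the sum of a torsion section and a section $s'$ defined at $0$.

For (2), choose a general curve in $P$ through $y$ and regard it as such a section $s$. Away from $0$ we have $\Psi(g,s)=\psi(g+s')$. Hence $\Psi(g,y)=\psi(g+s'(0))$.

Now let $x\in X_b$. By flatness, after a base change, $x$ lies on a section $\tilde x$ of $X\times_BC\to C$. Taking $s=\mu(\tilde x)$ gives $[x]=\psi(s'(0))$.

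Conversely, a point $g\in\mathcal G_e$ lies on a section over such a curve. After a base change, this section lifts through $\mu$ away from $0$. The lift has a limit $x\in X_b$, and $\psi(g)=[x]$. ∎

**Lemma 4.2.** *The identification $\Omega_{B^\circ}=\operatorname{Lie}A$ and its inverse extend to $G$-equivariant morphisms*
$$p^*\Omega_B\longrightarrow\operatorname{Lie}\mathcal G\longrightarrow\Omega_{B'},$$
*whose composition is the pull-back of forms.*

*Proof.* Let $\omega$ be a Kähler form in the class $h$. On a smooth fibre, the Hodge metric is the average of $\omega$ under translations. If $\xi$ is a local holomorphic 1-form on $B$, then $v_\xi$ is holomorphic on $X$, so its Hodge norm is locally bounded. By (S2) it extends to a section of $\operatorname{Lie}\mathcal G$. This gives the first morphism.

A suitable multiple $\sigma_A$ of the trace $\mu_*\sigma$ has the property that its contraction with $\xi\in\operatorname{Lie}A$ is the pull-back of the covector $\xi$. Being the trace of a holomorphic form on a projective manifold, $\sigma_A$ induces a holomorphic form on $P$. Contraction with this form along the zero section gives the second morphism. ∎

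### 4.2. The affine structure given by rational equivalence

**Definition 4.3.** A *model* is an abelian variety $Q$ with an algebraic map $\varphi:Q\to CH_0(X)$ such that $\varphi(Q)=M$ and the fibre of $\varphi$ through a very general point is countable. We write $V=\operatorname{Lie}Q$ and $\tilde\varphi=\varphi\circ\exp$.

For $e\in E$, a *chart* at $y\in P_e$ is a surjective affine map $\alpha:\operatorname{Lie}\mathcal G_e\to V$ such that
$$\Psi(\exp\xi,y)=\tilde\varphi(\alpha(\xi))\quad\text{for all }\xi.$$

**Lemma 4.4.** *Every irreducible component of $P_E$ is the image of a smooth projective variety $W$ with the following property. There are a model $(Q,\varphi)$, a fibrewise surjective homomorphism $\lambda:\mathcal G_W\to Q\times W$, and a morphism $u:W\to Q$ such that*
$$\Psi(g,w)=\varphi\big(\lambda_w(g)+u(w)\big).\tag{4.1}$$

*Proof.* Start with a smooth open subset $W$ of the component. We may replace $W$ by any smooth variety dominating it. Let $\mathcal F$ be the foliation of $\mathcal G_W$ attached to $\Psi$ by Lemma 2.2.

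By Lemma 4.1, $\mathcal F$ is invariant under translation by local torsion sections. Torsion points are Zariski dense in every fibre. Hence the singular locus of $\mathcal F$ is a union of fibres, and so is the locus where $\mathcal F\to T_W$ drops rank. We remove these fibres. For the same reason, the vertical part of $\mathcal F$ is translation invariant, so it is given by subspaces $\mathfrak h_w\subset\operatorname{Lie}\mathcal G_w$.

Let $w$ be very general. The map $\Psi$ is constant on the cosets of $\exp\mathfrak h_w$. By (A1) and Baire's theorem, it is constant on the cosets of the Zariski closure $H_w$ of this subgroup. Lemma 2.2(2) gives $\operatorname{Lie}H_w=\mathfrak h_w$. Together with (A2), it also shows that $H_w$ contains the maximal torus.

Since $w$ is very general, after replacing $W$ the group $H_w$ spreads out to a subgroup scheme $H$ with Lie algebra $\mathfrak h$. The quotient $\mathcal Q=\mathcal G_W/H$ is an abelian scheme. Both $\Psi$ and $\mathcal F$ descend to $\mathcal Q$, where $\mathcal F$ has no vertical part. By Lemmas 2.2 and 4.1, a very general fibre $Q=\mathcal Q_{w_0}$, with $\varphi=\Psi|_Q$, is a model.

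We have $\Psi(\mathcal Q)=M=\varphi(Q)$. By Lemma 2.1, the rank of $\mathcal F$ on $\mathcal Q$ is at least $\dim\mathcal Q-\dim Q=\dim W$. So $\mathcal F$ is everywhere transverse to the fibres of the proper map $\mathcal Q\to W$. For $w$ near $w_0$, parallel transport gives an isomorphism $\mathcal Q_w\to Q$ carrying $\Psi$ to $\varphi$. It is a group isomorphism followed by a translation.

Isomorphisms of this kind are parametrized by countably many varieties over $W$. By (A1), so are those that carry $\Psi$ to $\varphi$. One of the latter varieties must dominate $W$. Replace $W$ by a smooth projective birational model of it that maps to $P_E$. We obtain $\lambda$ and $u$ on a dense open set.

Homomorphisms of semi-abelian schemes over a normal base extend [FC, I.2.7]. So do rational maps from smooth varieties to abelian varieties. Thus $\lambda$ and $u$ are defined on all of $W$, and (4.1) holds everywhere by (A1).

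Finally, for every $w$ the coset $\operatorname{im}\lambda_w+u(w)$ maps onto $M$, by Lemma 4.1. If it were smaller than $Q$, Lemma 2.1 would contradict the countability of the fibres of $\varphi$. ∎

For a model $(Q,\varphi)$, let $\Gamma$ be the group of affine automorphisms of $V$ that preserve $\tilde\varphi$. An element of $\Gamma$ is determined by the images of $\dim V+1$ very general points. Hence $\Gamma$ is countable.

**Lemma 4.5.** *There is a model for which the charts form a $G$-equivariant principal $\Gamma$-bundle $\mathcal C\to P_E$, where $\Gamma$ is discrete. Its sections are the continuous families of charts.*

*Proof.* The map $\tilde\varphi$ is not invariant under any line of translations. So the kernel of the linear part of a chart at $y$ consists exactly of the directions along which $\Psi(\exp(\cdot),y)$ is invariant. This kernel does not depend on the chart or on the model. Two charts at $y$ therefore differ by a unique affine isomorphism of their targets, which is compatible with the maps $\tilde\varphi$.

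The group $G$ carries charts to charts. Moreover $P_E/G$ is connected, because $P/G\to B$ has connected fibres. So the pairs $(V,\tilde\varphi)$ given by Lemma 4.4 for the various components are all affinely isomorphic. Fix one of them. The charts at each point of $P_E$ then form a $\Gamma$-torsor.

Two continuous families of charts on a locally connected space differ by a continuous map to the countable subset $\Gamma\subset\operatorname{Aff}(V)$. Such a map is locally constant. It remains to extend a given chart $\alpha$ at $y$ continuously to a neighbourhood.

Let $\nu:W\to P_E$ be the disjoint union of the maps in Lemma 4.4. Local lifts of $u$ to $V$ give continuous families of charts on $W$, so the charts over $W$ form a covering space. The chart $\alpha$ defines a section of this covering over the compact set $\nu^{-1}(y)$, and this section extends to a neighbourhood.

Its two pull-backs to $W\times_{P_E}W$ agree over $y$. By properness they agree over a neighbourhood of $y$. Hence the section descends to a continuous family of charts near $y$. ∎

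Fix a model as in Lemma 4.5. By Lemma 4.4, the kernel of a chart at the origin $0_e\in\mathcal G_e$ is the Lie algebra of a connected algebraic subgroup $H_e$ containing the maximal torus. It is the largest connected subgroup under which $\psi|_{\mathcal G_e}$ is invariant.

### 4.3. Holonomy and the rank of the differential

Let $U$ be a small ball around $b$ and put $U^\circ=U\setminus\Delta$. Let $\Lambda=H_1(A_{b'},\mathbb Z)$ for a base point $b'\in U^\circ$, and let $\Lambda^{\rm inv}$ be the sublattice invariant under $\pi_1(U^\circ)$.

**Proposition 4.6.** *The restriction of the polarization to $\Lambda^{\rm inv}$ has rank at least $2\dim Q$.*

*Proof.* Extend $\mathcal C$ to a neighbourhood of $P_E$ by means of a $G$-equivariant retraction. Shrink $U$ so that this neighbourhood contains the preimage of $U$, and so that every component of $\Delta\cap U$ passes through $b$.

Over $U^\circ$, the group $G$ acts freely on $P$ with quotient $A|_{U^\circ}$. So $\mathcal C$ descends to $A|_{U^\circ}$. Using the zero section to split the fundamental group, we obtain a holonomy representation
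$$\operatorname{hol}:\Lambda\rtimes\pi_1(U^\circ)\longrightarrow\Gamma.$$

*Step 1: $\Lambda$ acts by translations.* Fix $e\in E$ and a chart $\alpha$ at $0_e$. View $\Lambda_e=H_1(\mathcal G_e,\mathbb Z)$ both in $\operatorname{Lie}\mathcal G_e$ and, by (S3), in $\Lambda$.

For $\ell\in\Lambda_e$, the maps $\alpha(\cdot+t\ell)$ form a continuous family of charts along the loop $t\mapsto\exp(t\ell)$. Up to sign, $\operatorname{hol}(\ell)$ is therefore the translation by the image of $\ell$ under the linear part of $\alpha$. These translations span $V$.

Since $\Lambda$ is abelian, every element of $\operatorname{hol}(\Lambda)$ commutes with them, and so is itself a translation. We obtain a homomorphism $\rho:\Lambda\to V$.

*Step 2: $\pi_1(U^\circ)$ acts trivially.* This group is normally generated by meridians around the components $\Delta_j$ of $\Delta\cap U$. Choose an irreducible divisor $D\subset p^{-1}(U)$ mapping onto $\Delta_j$. It contains a point $e_1\in E$. Let $\gamma\in G$ generate the inertia group of $D$.

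The holonomy of the meridian is given by the action of $\gamma$ on $\mathcal C$ along the zero section over $D$. As $D$ is connected, it suffices to show that $\gamma$ fixes the charts at $0_{e_1}$. This amounts to showing that $\gamma$ acts trivially on the abelian variety $Q_1=\mathcal G_{e_1}/H_{e_1}$.

At a general point of $D$, the differential of $p$ has rank at least $n-1$. By Lemma 4.2, the image of $p^*\Omega_B$ in the fibre of $\operatorname{Lie}\mathcal G$ there has dimension at least $n-1$. This image is fixed pointwise by $\gamma$. The eigenvalues of $\gamma$ are constant along $D$, so $\gamma-1$ has rank at most one on $\operatorname{Lie}\mathcal G_{e_1}$.

Suppose that $\gamma$ acts non-trivially on $Q_1$. Then $F=(\gamma-1)Q_1$ is an elliptic curve on which $\gamma$ acts non-trivially. Every coset of $F$ is stable under $\gamma$, with quotient $\mathbb P^1$. Since $\psi$ is $\gamma$-invariant, it is constant on these cosets. This contradicts the maximality of $H_{e_1}$.

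*Step 3: conclusion.* By Step 2, $\rho$ is monodromy invariant. Let $I\subset\Lambda_{\mathbb R}$ be the orthogonal of $\ker\rho_{\mathbb R}$ under the polarization. Its vectors are dual to the real linear forms that factor through $\rho$. Thus $I\subset\Lambda^{\rm inv}_{\mathbb R}$ and $\dim_{\mathbb R}I=2\dim Q$.

The map $\rho$ kills the lattice of the maximal torus $T_e\subset\mathcal G_e$. So $I\subset\Lambda_{e,\mathbb R}$ by (S3). The image of $I$ in
$$H_1(\mathcal G_e/T_e,\mathbb R)=\operatorname{Lie}(\mathcal G_e/T_e)$$
is the orthogonal of $\operatorname{Lie}(H_e/T_e)$. This is a complex subspace of complex dimension $\dim Q$. A polarization is non-degenerate on every complex subspace, so it is non-degenerate on $I$. ∎

*Proof of Theorem 1.3.* Each $\ell\in\Lambda^{\rm inv}$ defines a section $\eta_\ell$ of $\operatorname{Lie}A=\Omega_{B^\circ}$ over $U^\circ$. By (S2) and Lemma 4.2, the form $p^*\eta_\ell$ extends holomorphically to $p^{-1}(U)$. Hence $\eta_\ell$ extends across the general points of $\Delta\cap U$, and then to all of $U$ by Hartogs' theorem.

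We obtain commuting vertical holomorphic vector fields $v_\ell:=v_{\eta_\ell}$ on $\pi^{-1}(U)$. Their time-one flows are the identity on the fibres over $U^\circ$, hence everywhere. They define an action of the compact torus $\Lambda^{\rm inv}_{\mathbb R}/\Lambda^{\rm inv}$ on $\pi^{-1}(U)$.

Average a Kähler form in the class $h$ under this action, and call the result $\omega$. Regard the $v_\ell$ as real vector fields. Since they commute and preserve the closed form $\omega$, each function $\omega(v_\ell,v_{\ell'})$ is constant on $\pi^{-1}(U)$. Averaging over a smooth fibre shows that its value is the polarization pairing of $\ell$ and $\ell'$.

Now let $x\in X_b$. By Proposition 4.6, the vectors $v_\ell(x)$ span a real space of dimension at least $2\dim Q$. They lie in the space $\{v_\xi(x):\xi\in T_b^*B\}$, whose complex dimension is $\operatorname{rk}d\pi_x$. Since $x$ is arbitrary,
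$$\dim Q\le n-\delta(b).$$
Every component of $X_b$ has dimension $n$, and the classes of its points lie in $M=\varphi(Q)$. Lemma 2.1 completes the proof. ∎

## 5. Voisin's conjecture on Noether–Lefschetz loci

*Proof of Theorem 1.1.* Birational IHS varieties are deformation equivalent, so they have the same Fujiki constants. By Theorem 2.4 and Lemma 2.3, we may assume that $X$ has a Lagrangian fibration $\pi:X\to\mathbb P^n$.

Suppose $C(c_{2k})\ne0$, and let $\Sigma$ be as in Theorem 1.4. Then $\pi^{-1}(\Sigma)$ has dimension $2n-k$, and it is contained in $S_k(X)$ by Theorem 1.3. This proves the conjecture in codimension $k$.

For $k=n$ we argue as in [Li1]. The map $\psi$ is constant on the zero section of $A$, by (A2). The closure of its preimage under $\mu$ is an $n$-dimensional constant cycle subvariety.

It is classical that $C(c_2)>0$. Since $\operatorname{NS}(X)$ contains both an ample and an isotropic class, we have $b_2(X)\ge4$. For $n\ge3$ and $b_2\ge4$, Beckmann and Song prove that $C(c_4)>0$ [BS, §2]. This gives (2), as well as the case $\dim X\le6$ of (1), which includes OG6.

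For OG10, the constants $C(c_2),\dots,C(c_{10})$ are
$$5040,\quad13500,\quad26460,\quad49770,\quad176904$$
by [BS, §4].

For the two infinite series, put $j=n-k$ and $g(t)=\sum_{m\ge1}m\,\sigma_1(m)\,t^m$, where $\sigma_1(m)$ is the sum of the divisors of $m$. By [COT, §4],
$$C(c_{2k})=\frac{(2j)!}{j!\,2^j}\,[t^n]\Big(g(t)^j\prod_{m\ge1}(1-t^m)^{-24}\Big)$$
for the $K3^{[n]}$ type, and
$$C(c_{2k})=\frac{(2j)!\,(n+1)^2}{(j+1)!\,2^j}\,[t^{n+1}]\,g(t)^{j+1}$$
for the generalized Kummer type. All these numbers are positive. ∎

*Proof of Corollary 1.2.* By Meyer's theorem, an indefinite lattice of rank at least 5 is isotropic. This gives the first assertion. It also shows that $H^2(X,\mathbb Q)$ is isotropic, so its isotropic lines are dense among the real ones.

Let $(X,h)$ be polarized, with period plane $R\subset h^\perp_{\mathbb R}$. Choose a real isotropic vector $f_0\ne0$ orthogonal to $R$. Then $q(f_0,h)\neq0$, so the projection of $f_0$ to $h^\perp$ has negative square.

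Let $f$ be a rational isotropic vector close to $f_0$, and let $f'$ be its projection to $h^\perp$. Projecting $R$ onto $f'^\perp$ gives a period close to $R$ that is orthogonal to both $h$ and $f$. By the local Torelli theorem, the divisors on which an isotropic class becomes algebraic pass arbitrarily close to $(X,h)$. Theorem 1.1 applies at all their points. ∎

**Example 5.1.** Theorem 1.1 applies to the compactified intermediate Jacobian fibrations of cubic fourfolds [LSV]. It also applies to the Kummer type moduli spaces $K_H(v)$ of sheaves on an abelian surface whenever $v^\perp$ contains a non-zero isotropic algebraic class, for instance when $v$ has rank zero. For these spaces, the conclusion of [MPP, Theorem 1.3] holds unconditionally.

**Remark 5.2.** The constant $C(c_{2n})$ is the topological Euler characteristic. If it is non-zero, Theorems 1.3 and 1.4 show that every Lagrangian fibration $X\to\mathbb P^n$ has a fibre all of whose points are rationally equivalent in $X$.

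**Remark 5.3.** The class of $\pi^{-1}(\Sigma)$ is a positive multiple of $f^k$. Its degree with respect to $h$ is unbounded as the Noether–Lefschetz divisor varies. So Corollary 1.2 does not provide the bounded families that a density argument such as the one in [MP, §4] would need. The conjecture for the very general polarized IHS variety remains open.
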